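\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\NE}{\mathrm{NE}}\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}\newcommand{\SW}{\mathrm{SW}}
\newcommand{\rne}{\mathrm{ne}}\newcommand{\rnw}{\mathrm{nw}}
\newcommand{\rse}{\mathrm{se}}\newcommand{\rsw}{\mathrm{sw}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\etal}{\emph{et al.}}
\setlist[enumerate]{label=(\alph*),itemsep=1pt}

\title{An Almost Tight Spanning Ratio for the $\Theta_4$-Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\Theta_4$-graph joins every point to its $L_1$-nearest neighbour in each of the four quadrants around it. No $\Theta$-graph with fewer cones is a spanner. Its worst-case spanning ratio was known to lie between $7$ and $17$. We prove that any two points whose coordinates differ by $x$ and $y$, with $x\ge y$, are joined by a path of $L_1$ length at most $7x+y$. This settles the problem in the $L_1$ metric, where the spanning ratio is exactly $7$. In the Euclidean metric it gives an upper bound of $5\sqrt2<7.072$. We also raise the Euclidean lower bound to $\sqrt{52-2\sqrt2}>7.012$. The Euclidean spanning ratio is therefore not $7$, and it is now known to within one percent.
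\end{abstract}

\section{Introduction}

In a geometric graph the vertices are points in the plane and each edge is weighted by its length. The \emph{spanning ratio} of the graph is the largest ratio, over all pairs of vertices, between their distance in the graph and their distance in the plane. Graphs of bounded spanning ratio are called \emph{spanners}; see Narasimhan and Smid~\cite{NS} for an overview.

The $\Theta_k$-graphs of Clarkson~\cite{Cl} and Keil~\cite{Ke} are a standard family of spanners. The plane around each vertex is divided into $k$ equal cones. In each cone, the vertex is joined to the vertex whose projection onto the bisector of the cone is nearest. Ruppert and Seidel~\cite{RS} showed that these graphs are spanners for $k\ge7$. The spanning ratio is $2$ for $k=6$, and it is known exactly for every $k\ge6$ with $k\equiv2\pmod 4$~\cite{BGHI,BCMRV}. The $\Theta_5$-graph is also a spanner (see~\cite{BHO}), whereas El Molla~\cite{El} showed that the $\Theta_2$- and $\Theta_3$-graphs are not. Recently, Bose~\etal~\cite{BCHS26} proved a tight bound of $5$ for the directed $\Theta_6$-graph.

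The case $k=4$ was the last one shown to give a spanner. Barba~\etal~\cite{BBCRV} proved an upper bound of about $237$ and a lower bound of $7$, and expected the truth to be closer to $7$. Bose~\etal~\cite{BCHS24} reduced the upper bound to $17$ with a local routing algorithm and left the actual value open. A bound of $11$ was announced in an earlier seminar abstract~\cite{Hi}, but we know of no published proof.

We show that the worst-case spanning ratio of the undirected $\Theta_4$-graph lies between $\sqrt{52-2\sqrt2}\approx7.012$ and $5\sqrt2\approx7.071$. We do not close this last gap. When edges and distances are measured in the $L_1$ metric, our bounds meet at $7$.

Our upper bound follows the scheme that van Renssen~\etal~\cite{RSSW} used for rectangle Delaunay triangulations. That scheme extends one of Bonichon~\etal~\cite{BGHP}, which Damian and Nelavalli~\cite{DN} adapted to Yao graphs. One proves a bound that is linear in the two coordinate differences, with unequal coefficients, by induction on the size of the enclosing shape. A path is followed only until it reaches a vertex where the induction can take over, and the bound is converted to a Euclidean ratio at the very end.

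The $\Theta_4$-graph is not plane, so there is no strip of triangles to follow as in~\cite{RSSW}. Instead we use the monotone paths of Barba~\etal~\cite{BBCRV}, which also underlie the algorithm in~\cite{BCHS24}, and we allow their guiding diagonal to be shifted. As in~\cite{BCHS26}, we derive a contradiction from the failure of several candidate paths. The new ingredient is to build paths from both endpoints, starting at extremal edges that we call gates, and to show that the two sides obstruct each other.

\section{Preliminaries}

Let $P$ be a finite set of points, called vertices. As in~\cite{BCHS24}, we assume that no two vertices lie on a horizontal line, a vertical line, or a line of slope $\pm1$. For a point $p=(x_p,y_p)$ we write
\[\sigma(p)=x_p+y_p,\qquad \delta(p)=y_p-x_p .\]
For a number $a$ we write $a^+=\max\{a,0\}$.

The open quadrants with apex $p$ are $\NE(p)$, $\NW(p)$, $\SW(p)$ and $\SE(p)$. If $\NE(p)$ contains a vertex, then $\rne(p)$ is the one nearest to $p$ in the $L_1$ metric, and moving from $p$ to $\rne(p)$ is an \emph{ne-step}. The other quadrants are treated alike. The $\Theta_4$-graph is the undirected graph that joins each vertex to these at most four neighbours. Thus, for vertices $p$ and $r$,
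\begin{equation}\label{eq:near}
\begin{aligned}
r\in\NE(p)&\Rightarrow\sigma(\rne(p))\le\sigma(r), &\quad r\in\SW(p)&\Rightarrow\sigma(\rsw(p))\ge\sigma(r),\\
r\in\NW(p)&\Rightarrow\delta(\rnw(p))\le\delta(r), &\quad r\in\SE(p)&\Rightarrow\delta(\rse(p))\ge\delta(r).
\end{aligned}
\end{equation}
The construction commutes with translations, scalings and the symmetries of the square.

The \emph{waste} of a polygonal line from $p$ to $q$ is half the amount by which its $L_1$ length exceeds $\|q-p\|_1$. Equivalently, it is the total leftward travel minus $(x_p-x_q)^+$, plus the total upward travel minus $(y_q-y_p)^+$. Let $\omega(p,q)$ be the least waste of a path from $p$ to $q$ in the graph, and $\infty$ if there is none. Replacing a segment $pq$ of a polygonal line by a best path raises its waste by $\omega(p,q)$.

For a path $\pi$ from $p$ to $g$ and a vertex $\tau$, let $W(\pi,\tau)$ be the waste of $\pi$ extended by the segment $g\tau$. Then $\omega(p,\tau)\le W(\pi,\tau)+\omega(g,\tau)$.

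\section{Bounding the Spanning Ratio}

We will show that $\omega(s,t)\le3\|s-t\|_\infty$ for all vertices $s$ and $t$. Until the end of the proof of Theorem~\ref{thm:main}, we suppose that this fails. We take a violating pair $s,t$ at the smallest $L_\infty$ distance and scale that distance to $1$. Hence $\omega(s,t)>3$, while
\begin{equation}\label{eq:ih}
\omega(p,q)\le3\|p-q\|_\infty\quad\text{whenever }\|p-q\|_\infty<1 .
\end{equation}

Informally, a path from $s$ may spiral around $t$, wasting up to one unit each time it overshoots an axis through $t$. We can afford three overshoots but not four. We first describe the pieces of such a spiral. From here through Lemma~\ref{lem:approach}, the target $\tau$ is any vertex, placed at the origin.

\begin{definition}
Let $\eta\ge0$ and let $v\in\NW(\tau)$ be a vertex. The \emph{downward $\eta$-run} from $v$ to $\tau$ moves from the current vertex $u$ to $\rsw(u)$ if this neighbour exists and $\sigma(\rsw(u))\ge-\eta$, and to $\rse(u)$ otherwise. It stops at the first vertex with $y\le0$. The run \emph{arrives} if it stops at $\tau$, \emph{falls back} if it stops in $\SW(\tau)$, and \emph{turns} if it stops in $\SE(\tau)$.
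\end{definition}

If $x_u>0$, then by~\eqref{eq:near} the step from $u$ is an sw-step that ends with $\sigma\ge0$. So every se-step starts in $\NW(\tau)$, is well defined, and ends with $\delta\ge0$. If the run turns, its \emph{pivot} $q$ is the end of its last se-step. Only sw-steps lead from $q$ to the last vertex $f$, and
\begin{equation}\label{eq:turn}
0<-y_f<x_f<x_q<y_q<y_v .
\end{equation}

Runs have $\eta=0$ unless we say otherwise. Rotating the definition gives the following four runs. The pivot of each is a valid start for the next, in cyclic order.
\begin{center}
\begin{tabular}{l|clcccc}
run&starts in&preferred step&other step&falls back in&turns in&pivot in\\\hline
downward&NW&sw, ending with $\sigma\ge0$&se&SW&SE&NE\\
leftward&NE&nw, ending with $\delta\le0$&sw&NW&SW&SE\\
upward&SE&ne, ending with $\sigma\le0$&nw&NE&NW&SW\\
rightward&SW&se, ending with $\delta\ge0$&ne&SE&NE&NW
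\end{tabular}
\end{center}
We state each lemma in one orientation and also use its rotations and reflections.

\begin{lemma}\label{lem:run}
Consider a downward $\eta$-run from $v$, and let $R=\max\{y_v,\,2y_v+x_v+\eta\}$.
\begin{enumerate}
\item If an se-step ends at $q$, then every vertex $r$ with $y_r<y_q$ and $\sigma(r)\ge-\eta$ has $\delta(r)\le\delta(q)$.
\item On reaching a vertex $u$, the run has travelled at most $R-y_u$ to the left.
\item If the run arrives, its waste is at most $R$. If it turns, with pivot $q$ and last vertex $f$, then $W(\cdot,\tau)$ is at most $R-\delta(q)$ for the part up to $q$, and at most $R-\delta(q)+|y_f|$ for the whole run.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let the step start at $p$. If $r$ were in $\SW(p)$, the run would have taken an sw-step. So $r\in\SE(p)$, and~\eqref{eq:near} applies.

(b) Let $K=R-x_v=\max\{\delta(v),2y_v+\eta\}$. Let $c$ be the value of $\delta$ at the end of the latest se-step, or $c=K$ if there has been none. The current vertex $u$ always has $\delta(u)\le c$. After an sw-step this follows from (a) or, if there has been no se-step, from $\delta=2y-\sigma\le2y_v+\eta$. An se-step from $u$ to $q$ moves right by at most $\delta(u)-\delta(q)\le c-\delta(q)$. The total rightward travel is therefore at most $K-c\le K-\delta(u)$. Subtracting the net displacement $x_u-x_v$ gives the claim.

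(c) This follows from (b), since the run moves only down and to the left after $q$.
\end{proof}

Note that $R=y_v$ when $\sigma(v)\le-\eta$. In particular, the leftward run from a pivot $q$ has $R=x_q$. Next, we bound the cost of two or three consecutive runs.

\begin{lemma}\label{lem:chain}
Let $q$ be a vertex with $0<x_q<y_q<1$.
\begin{enumerate}
\item Suppose that $q$ is the pivot of a downward $\eta$-run from $v$, with $R$ as above, and that the leftward run from $q$ does not turn. Then $\omega(v,\tau)\le R+y_q$.
\item Suppose that every vertex $r$ with $-y_q<x_r<0<y_r<y_q$ has $\delta(r)\le\delta(q)$. Then $\omega(q,\tau)\le2x_q+3\delta(q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c=\delta(q)$ and consider the leftward run from $q$. If it arrives, then $\omega(q,\tau)\le x_q$.

Suppose that it falls back at $z$. Its last step is an sw-step, so $\sigma(z)\ge0$ and $\|z\|_\infty=y_z$. Also $y_z<y_q$, because nw-steps end at points with $y\le x<x_q$. Hence $|x_z|+y_z=\delta(z)\le c$, by Lemma~\ref{lem:run}(a) in part (a) and by assumption in part (b). If the run has no nw-step, then~\eqref{eq:ih} gives $\omega(q,\tau)\le|x_z|+3y_z\le3c$. Otherwise its last nw-step ends at a vertex $u$ with $x_u\ge y_u>y_z$. By Lemma~\ref{lem:run}(b), the run travels upward by at most $x_q-y_z$, so
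\[\omega(q,\tau)\le(x_q-y_z)+|x_z|+3y_z\le x_q+2c .\]

In (a), a run that falls back must contain an nw-step, since sw-steps alone lead from the pivot to $\SE(\tau)$ without crossing the $y$-axis. Thus $\omega(v,\tau)\le(R-c)+(x_q+2c)=R+y_q$.

For (b), it remains to treat a leftward run that turns, with pivot $q'$. If the upward run from $q'$ does not turn, then (a) gives $\omega(q,\tau)\le x_q+x_{q'}\le2x_q$. If it turns, it ends at a vertex $k$ with $0<y_k<-x_k<|y_{q'}|<x_q$. Applying Lemma~\ref{lem:run}(c) to both runs and~\eqref{eq:ih} to $k$, we get
\[\omega(q,\tau)\le x_q+(|y_{q'}|+y_k)+3|x_k|\le2x_q+3\delta(k)\le2x_q+3c .\qedhere\]
\end{proof}

The next lemma says that we can either reach a vertex cheaply or pass it on a prescribed side.

\begin{lemma}\label{lem:approach}
Let $v=(-w,-e)$ be a vertex with $0<w<1$ and $e>0$, and let $R=\max\{w,2w-e\}$. Follow the rightward run from $v$ and, if it turns, leave it at its pivot along the downward run. Then either $\omega(v,\tau)\le R+w$, or this path ends at a vertex $g=(\alpha,-\beta)\in\SE(\tau)$ after travelling upward by at most $R+e$. In the second case, at least one of the following holds:
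\begin{enumerate}[label=(\roman*)]
\item the path consists of ne-steps and $\alpha<\beta$;
\item $\mu=\max\{\alpha,\beta\}$ is less than $w$, and the path travels at most $w-\mu$ to the left.
\end{enumerate}
\end{lemma}
\begin{proof}
If the rightward run arrives, or if it turns and the downward run does not, then $\omega(v,\tau)\le R+w$ by Lemmas~\ref{lem:run}(c) and~\ref{lem:chain}(a).

Otherwise the path ends in $\SE(\tau)$. At a vertex $u$, the rightward run has travelled downward by at most $R+x_u$, and so upward by at most $R+e+\sigma(u)$. Both its pivot and a vertex at which it falls back have $\sigma\le0$. This proves the bound on upward travel.

If the rightward run falls back, then $\alpha<\beta$ and there is no leftward travel. Either (i) holds, or its last se-step ends at a vertex $u$ with $w>-x_u\ge-y_u>\beta$, which gives (ii). If both runs turn, then $\beta<\alpha<w$ by~\eqref{eq:turn}. By Lemma~\ref{lem:run}(c), the leftward travel plus $\alpha$ is at most $w$, which again gives (ii).
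\end{proof}

We now return to the violating pair. Place $t$ at the origin and $s$ at $(-1,y_s)$, where $|y_s|<1$. Let $y^+=\max\{y_s,0\}$ and $y^-=\min\{y_s,0\}$, and let $\exc(p)$ be the distance from $y_p$ to the interval $[y^-,y^+]$. For a path $\pi$ from $s$ to $g$,
\[W(\pi,t)=(\text{leftward travel})+x_g^+ +(\text{upward travel})+(-y_g)^+ +y^- ,\]
and~\eqref{eq:ih} implies
\begin{equation}\label{eq:fail}
W(\pi,t)+3\|g\|_\infty>3\quad\text{whenever }\|g\|_\infty<1 .
\end{equation}
Let $s'$ be the neighbour of $s$ in the quadrant that contains $t$.

\begin{lemma}\label{lem:first}
The vertices $s$ and $s'$ lie on opposite sides of the $x$-axis, $x_{s'}<0$, and $\|s'\|_1>1$.
\end{lemma}
\begin{proof}
By reflection, assume that $y_s>0$, and write $q=s'=\rse(s)$. Then $\delta(q)\ge0$. By~\eqref{eq:fail}, $q$ is neither $t$ nor in $\NW(t)$. If $q\in\NE(t)$, then~\eqref{eq:near} gives the hypothesis of Lemma~\ref{lem:chain}(b), and so $\omega(s,t)\le3x_q+3\delta(q)=3y_q<3$. Hence $q\in\SW(t)$ and $|y_q|<|x_q|$. Now~\eqref{eq:fail} gives $|y_q|>3(1-|x_q|)$.
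\end{proof}

Next, we show that a large region between $s$ and $t$ is empty.

\begin{lemma}\label{lem:empty}
Every vertex $q$ with $|y_q|<-x_q<1$ and $2|x_q|+|y_q|>1$ has $\exc(q)>1+x_q$.
\end{lemma}
\begin{proof}
By reflection, assume that $q=(-a,b)$ with $b>0$. Let $w=1-a$, so that $w<a+b$, and suppose that $\exc(q)\le w$.

Let $v=s$ if $y_s<b$, and $v=s'$ otherwise. Write $q-v=(w',e)$. In the first case, $w'=w$ and $e+y^-=\exc(q)\le w$. In the second case, $v$ is below the $x$-axis and $\delta(v)\ge\delta(q)$, so $0<e\le w'<w$, and the step from $s$ to $v$ goes down and to the right. In both cases $R=\max\{w',2w'-e\}$ satisfies $R+e+y^-\le2w$.

Apply Lemma~\ref{lem:approach} to $v$ with target $q$. If $\omega(v,q)\le R+w'$, then some path $\pi$ from $s$ to $q$ has $W(\pi,t)\le3w$, contrary to~\eqref{eq:fail}. Otherwise we obtain a path $\pi$ from $s$ to $g=(\alpha-a,b-\beta)$.

In case (ii), the inequality $\mu<w<a+b$ gives $\|g\|_\infty\le a$ and
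\[W(\pi,t)\le2w+(\mu-b)^+ +(w-\mu)+(\mu-a)^+\le3w .\]
If only (i) holds, then $e>\beta\ge w'$, so $v=s$. Either $s$ or the end $s'$ of the first step is above the $x$-axis, and hence so is $g$. Thus $\alpha<\beta<b$, which gives $\|g\|_\infty\le a$ and $W(\pi,t)\le2w$. Both cases contradict~\eqref{eq:fail}.
\end{proof}

Before it starts to spiral, a path may zigzag across the $x$-axis to the left of $t$. We skip to the last significant crossing.

\begin{definition}
A \emph{gate of $s$} is a pair $(l,h)$ of vertices on opposite sides of the $x$-axis such that $h$ is the neighbour of $l$ in the quadrant containing $t$, and
\[-1\le x_l<x_h<0,\qquad |y_l|<1,\qquad 2|x_h|+|y_h|>1 .\]
\end{definition}

By Lemma~\ref{lem:first}, $(s,s')$ is a gate. Fix the gate $(l,h)$ with the largest $x_l$, and reflect the plane if necessary so that $y_l<0<y_h$. Then $h=\rne(l)$ and $\sigma(h)<0$. Define
\[w=1+x_h,\qquad H=w+y_h,\qquad \eta=1-H=-\sigma(h),\qquad M=2H-y^+ .\]
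We have $0<H<1$, and by~\eqref{eq:near},
\begin{equation}\label{eq:wall}
\text{every vertex $r\in\NE(l)$ has }\sigma(r)\ge\sigma(h)=-\eta .
\end{equation}

\begin{lemma}\label{lem:gate}
The following hold.
\begin{enumerate}
\item $y_h-y^+>w$. Consequently $2w<1-y^+$, $x_h<-1/2$ and $\delta(h)>1$.
\item $y_l\le y^-$.
\item $\omega(s,l)\le\max\{2\lambda,3\lambda-e\}$, where $\lambda=1+x_l$ and $e=y_s-y_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:empty} and $y_h<1-w$. Parts (b) and (c) are trivial if $l=s$, so assume otherwise.

If $|y_l|<|x_l|$, then Lemma~\ref{lem:empty} gives $y^--y_l>\lambda$. If $|y_l|>|x_l|$, then $|y_l|>1/2>\lambda$ and $\sigma(l)<-1$. In that case $l$ is lower than $s$, since otherwise $s'=\rne(s)$ would have $\sigma(s')\le\sigma(l)<-1$, although $s'$ is above the $x$-axis. Either way, (b) holds and $|y_l|>\lambda$.

Apply Lemma~\ref{lem:approach}, reflected in a horizontal line, to $s$ with target $l$. If (c) fails, we reach a vertex $g=l+(\alpha,\beta)\in\NE(l)$. By~\eqref{eq:wall}, $\alpha+\beta>y_h+|y_l|>2\lambda$, which rules out (ii). So the path $\pi$ to $g$ consists of se-steps and $\alpha<\beta$. By Lemma~\ref{lem:first}, $g$ is below the $x$-axis.

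From $|y_l|/2<\beta<|y_l|<1$ we get $|y_g|<1/2$ and $x_g<1/2$. Also $W(\pi,t)\le|y_g|+x_g^+$. If $|x_g|\le1/2$, then $W(\pi,t)+3\|g\|_\infty\le5/2$. If $x_g<-1/2$, this sum is at most $-3\sigma(g)\le3\eta<3$. Both contradict~\eqref{eq:fail}.
\end{proof}

Reaching $h$ by way of $l$ can be expensive, so we start the spiral differently.

\begin{lemma}\label{lem:start}
There are a vertex $v$ and a path $\pi$ from $s$ to $v$ such that
\[\sigma(v)\le-\eta,\qquad y_h\le y_v\le H,\qquad W(\pi,t)+y_v\le M .\]
Moreover, on the downward $\eta$-run from $v$ to $t$, the first vertex that is not higher than $h$ lies above the $x$-axis, and this vertex and all later ones lie to the right of $l$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:approach} to $s$ with target $h$. Here $e=y_h-y_s>w$, so $R=w$. The se-steps of the rightward run end with $\delta\ge\delta(h)>1$, and thus above the $x$-axis. So every vertex of this run after $s$ is higher than $l$. If the run fell back, it would end in $\NE(l)$ with $\sigma<\sigma(h)$, contrary to~\eqref{eq:wall}.

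If $\omega(s,h)\le2w$, take $v=h$ and a path $\pi$ with $W(\pi,t)\le2w+y_h-y^+$.

Otherwise both runs turn. Let $v$ be the pivot of the rightward run and $\pi$ the part of that run up to $v$. Then $\sigma(v)\le\sigma(h)$ and $y_h<y_v\le H$. The path $\pi$ never moves left and travels upward by at most $w+e=H-y_s$, so $W(\pi,t)\le H-y^+$. The downward run from $v$ to $h$ obeys the same rule as the $\eta$-run from $v$ to $t$, so it is an initial part of that run. It ends to the right of $h$ and less than $w<y_h$ below $h$.

In both cases, all later vertices are to the right of $h$. Indeed, se-steps move right, and sw-steps end lower than $h$ with $\sigma\ge\sigma(h)$.
\end{proof}

Fix $v$ and $\pi$, and let $\Delta$ be the downward $\eta$-run from $v$ to $t$. It has $R=y_v$. For a vertex $u$ of $\Delta$, let $\pi_u$ be $\pi$ followed by $\Delta$ up to $u$. By Lemma~\ref{lem:run}(b),
\begin{equation}\label{eq:delta}
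W(\pi_u,t)\le M-y_u+x_u^+ +(-y_u)^+ .
\end{equation}
Our last lemma shows that $\Delta$ must pass high above $t$.

\begin{lemma}\label{lem:high}
The run $\Delta$ turns, and its pivot $q$ satisfies
\[M+2y_q>3\qquad\text{and}\qquad M+4y_q-5\delta(q)>3 .\]
Moreover, $4H>3+y^+ +2w$.
\end{lemma}
\begin{proof}
If $\Delta$ arrived, we would have $\omega(s,t)\le M<2$. Suppose that it falls back by a step from $p$ to $g=(-a,-b)$. We contradict~\eqref{eq:fail} for either type of step.

If it is an sw-step, then $a+b\le\eta$ and $-\eta<x_p<0$. For $H\le3/4$, inequality~\eqref{eq:delta} gives $W(\pi_p,t)+3\|p\|_\infty\le\max\{2H+3\eta,4H\}\le3$. For $H>3/4$, it gives $W(\pi_g,t)+3\|g\|_\infty\le2H+5\eta<3$.

If it is an se-step, then $b<a$. By Lemma~\ref{lem:start}, $p$ is to the right of $l$. So $(p,g)$ is not a gate, which means that $2a+b\le1$. By~\eqref{eq:wall}, $y_p>a-\eta$. Therefore
\[W(\pi_g,t)+3a\le2H-y_p+b+3a\le2H+\eta+1<3 .\]

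Hence $\Delta$ turns. Since $\delta(q)<1<\delta(h)$, Lemma~\ref{lem:run}(a) shows that $y_q<y_h<|x_h|$. So every vertex with $x>-y_q$ and $y>0$ lies in $\NE(l)$. By~\eqref{eq:wall} and Lemma~\ref{lem:run}(a), the hypothesis of Lemma~\ref{lem:chain}(b) holds. Thus
\[3<\omega(s,t)\le M-\delta(q)+2x_q+3\delta(q)=M+2y_q .\]
The last claim follows because $y_q<H-w$. Finally, apply Lemma~\ref{lem:run}(c) and~\eqref{eq:fail} at the last vertex $f$ of $\Delta$. This gives $3<M-\delta(q)+|y_f|+3x_f<M-\delta(q)+4x_q$, and $x_q=y_q-\delta(q)$.
\end{proof}

Everything above also holds with the roles of $s$ and $t$ exchanged. We now compare the two sides.

\begin{theorem}\label{thm:main}
If the coordinates of two vertices differ by $x$ and $y$, with $x\ge y\ge0$, then the $\Theta_4$-graph contains a path between them of $L_1$ length at most $7x+y$.
\end{theorem}
\begin{proof}
The claim is equivalent to $\omega(s,t)\le3\|s-t\|_\infty$, so we must refute the violating pair. Let $(l^*,h^*)$ be the gate of $t$ with the smallest $x_{l^*}$. Its edge crosses the horizontal line through $s$. Let $w^*$ and $H^*$ be its parameters, and let $\lambda=-x_{l^*}$. By Lemma~\ref{lem:gate}(a),
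\[x_l<x_h<-1/2<x_{h^*}<x_{l^*}\le0 .\]
We distinguish two cases, according to the direction of this gate.

\medskip
\emph{Case 1: $h^*$ is lower than $l^*$.} Here $h^*=\rsw(l^*)$, and the map $p\mapsto(-1-x_p,\,y_s-y_p)$ exchanges the two sides. Let $e=y_{l^*}$. Translating Lemmas~\ref{lem:gate} and~\ref{lem:high} by this map, we get $e\ge y^+$, $w^*>\lambda$ and
\[\omega(l^*,t)\le\max\{2\lambda,3\lambda-e\},\qquad \sigma(h^*)=y_s-H^*,\qquad 4H^*>3+y^+ +2w^* .\]
Let $d=x_{l^*}-x_h=1-w-\lambda>0$. Using $2w<1-y^+\le1$, we obtain
\begin{equation}\label{eq:gap}
\sigma(h)-\sigma(h^*)=H+H^*-1-y_s>\frac{1-y^+ +w+w^*}{2}>(2w-d)^+ .
\end{equation}
Vertices in $\SW(l^*)$ have $\sigma\le\sigma(h^*)$. By~\eqref{eq:wall} and~\eqref{eq:gap},
\begin{equation}\label{eq:box}
\NE(l)\cap\SW(l^*)\text{ contains no vertex.}
\end{equation}
In particular, $h$ is higher than $l^*$. Since $l^*\in\NE(l)$, we have $\sigma(l^*)\ge\sigma(h)$, and so $H\le1-(\lambda-e)^+$.

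Cut $\Delta$ at its first vertex that is not higher than $l^*$. The result is a downward run to $l^*$, with parameter $\sigma(l^*)-\sigma(h)\ge0$ and with $R=y_v-e$. It does not fall back. Otherwise its last vertex would be to the right of $l$ by Lemma~\ref{lem:start}, and hence lower than $l$ by~\eqref{eq:box}. It would then lie in $\SW(t)$, contrary to Lemma~\ref{lem:high}.

Suppose that this run arrives, or that it turns and the following leftward run to $l^*$ does not. Then $\omega(v,l^*)\le(y_v-e)+(H-e)$ by Lemmas~\ref{lem:run}(c) and~\ref{lem:chain}(a). As $l^*$ lies in the rectangle spanned by $v$ and $t$,
\[\omega(s,t)\le M+H-2e+\max\{2\lambda,3\lambda-e\}\le3H+3(\lambda-e)^+\le3 ,\]
a contradiction.

So both runs turn. Let $q$ be the pivot of the first, $z$ the last vertex of the second, and $X=x_q-x_{l^*}$. By~\eqref{eq:turn},
\[0<x_{l^*}-x_z<y_{l^*}-y_z<X<y_q-y_{l^*} .\]
The same argument from the side of $t$ gives a number $X^*$ and a vertex $z^*$ with
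\[0<x_{z^*}-x_l<y_{z^*}-y_l<X^* .\]
By symmetry we may assume that $X\ge X^*$. Then $z^*$ is lower than $q$, and $\sigma(z^*)\ge-\eta$ by~\eqref{eq:wall}. Lemma~\ref{lem:run}(a) yields $\delta(q)\ge\delta(z^*)>\delta(l)$.

If $y_q<y_h$, then $y_q<\sigma(h)-x_h<\sigma(l^*)-x_l$. Hence
\[X=y_q-\delta(q)-x_{l^*}<y_{l^*}-y_l\qquad\text{and}\qquad X<y_q-y_{l^*}<x_{l^*}-x_l .\]
So $z\in\NE(l)$, contrary to~\eqref{eq:box}.

If $y_q>y_h$, then Lemma~\ref{lem:run}(a) gives $\delta(q)\ge\delta(h)$. Thus $x_q-x_h\le y_q-y_h\le w$, and so $X\le w-d$. By~\eqref{eq:gap},
\[\sigma(z)>\sigma(l^*)-2X\ge\sigma(h)-2w+2d>\sigma(h^*) ,\]
which is impossible for $z\in\SW(l^*)$. This completes Case 1.

\medskip
\emph{Case 2: $h^*$ is higher than $l^*$.} Here $h^*=\rnw(l^*)$, and the map $p\mapsto(-1-x_p,\,y_p-y_s)$ exchanges the two sides. By symmetry we may assume that $l^*$ is higher than $l$. Translating Lemmas~\ref{lem:gate} and~\ref{lem:high}, we get
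\[y_{l^*}\le y^-,\qquad \omega(l^*,t)\le3\lambda,\qquad \delta(h^*)=H^*+y_s,\qquad 3/4<H^*<1 .\]
Since $l^*\in\NE(l)$, we have $\lambda+|y_{l^*}|\le\eta<1/4$. It follows that $y_s\ge-\eta$ and $\delta(h^*)>3/4-\eta$. Also $y_{h^*}<\delta(h^*)<1+y_s$.

The region $S=\NE(l)\cap\NW(l^*)$ contains $h$ and $h^*$. Let $u$ be its lowest vertex, and let $r=y_h-y_u$ and $r^*=y_{h^*}-y_u$. By~\eqref{eq:near}, $\sigma(u)\ge\sigma(h)$ and $\delta(u)\ge\delta(h^*)$. That is,
\begin{equation}\label{eq:wedge}
x_u-x_h\ge r\ge0\qquad\text{and}\qquad x_{h^*}-x_u\ge r^*\ge0 .
\end{equation}

Let $q$ be the pivot of $\Delta$. If $u$ were lower than $q$, then Lemma~\ref{lem:run}(a) would give $\delta(q)\ge\delta(u)>3/4-\eta$. Then $M+4y_q-5\delta(q)<6H+5\eta-15/4<3$, contrary to Lemma~\ref{lem:high}. So $u$ is higher than $q$, and the same lemma gives
\begin{equation}\label{eq:u}
2y_u>3-M=1+2\eta+y^+ .
\end{equation}
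In particular, $y_u>y^+$, $y_u>H-y_u$ and $y_u>r^*$. We now connect both $v$ and $h^*$ to $u$.

\emph{From $v$ to $u$.} We claim that $\omega(v,u)\le y_v-y_u$, or else $r>r^*$ and $\omega(v,u)\le y_v-y_u+r$. Assume that $v\ne u$, and cut $\Delta$ at its first vertex $f$ that is not higher than $u$. This gives a downward run to $u$ with $R=y_v-y_u$, and $f$ is to the right of $l$. If this run arrives, we are done. Otherwise $f\notin S$. It cannot fall back, since $f$ would then be lower than $l^*$ and lie in $\SW(t)$.

So it turns, with a pivot $q'$. Let $X=x_{q'}-x_u$. Then $X<H-y_u<y_u$, so $f$ is above the $x$-axis by~\eqref{eq:turn}. As $f\notin S$, we get $x_{q'}>x_f\ge x_{l^*}\ge-\eta$. Thus $\delta(q')<H+\eta=1<\delta(h)$, and $q'$ is lower than $h$ by Lemma~\ref{lem:run}(a). Therefore
\[r>y_{q'}-y_u>X>x_{h^*}-x_u\ge r^* .\]
If the leftward run from $q'$ to $u$ turned, it would end in $\SW(u)$, within $L_\infty$ distance $X<\min\{r,y_u\}$ of $u$. By~\eqref{eq:wedge}, it would end at a vertex of $S$ lower than $u$. So it does not turn, and Lemma~\ref{lem:chain}(a) proves the claim.

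\emph{From $h^*$ to $u$.} We claim that $\omega(h^*,u)\le r^*$, or else $r^*>r$ and $\omega(h^*,u)\le2r^*$. Assume that $h^*\ne u$, and take the mirror image of a downward run from $h^*$ to $u$. It takes an se-step when that step ends with $\delta\ge\delta(u)$, and an sw-step otherwise. By~\eqref{eq:wedge}, it has $R=r^*$ and never passes to the right of $h^*$. If it arrives, we are done.

Suppose that it falls back, by an sw-step from $p$ to $g\in\SE(u)$. As $g\notin S$, we have $y_g<y_{l^*}\le y^-$, while $y_s<y_u<y_p<1+y_s$. Also $\sigma(g)\ge\sigma(u)\ge-\eta$, so $x_g>-1/4$. Thus $(p,g)$ is a gate of $t$ with $x_p<x_{l^*}$, contrary to the choice of $l^*$.

So the run turns, and ends in $\SW(u)$ within $L_\infty$ distance $r^*<y_u$ of $u$. Its last vertex is not in $S$, so it is to the left of $h$, and~\eqref{eq:wedge} gives $r^*>r$. If the following run turned, it would end in $\SE(u)$ within distance $r^*$ of $u$. By~\eqref{eq:wedge}, it would end at a vertex of $S$ lower than $u$. So Lemma~\ref{lem:chain}(a) proves the claim.

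Extend $\pi$ by the polygonal line $v,u,h^*,l^*,t$. This line never moves left, and it travels upward by $r^*+|y_{l^*}|$. Since $h^*l^*$ is an edge, the two claims give
\begin{align*}
\omega(s,t)&\le W(\pi,t)+r^*+|y_{l^*}|+\bigl(y_v-y_u+r^*+\max\{r,r^*\}\bigr)+3\lambda\\
&\le M-y_u+3\max\{r,r^*\}+3\eta\\
&\le M+3(1+y^+)-4y_u+3\eta\;<\;3-3\eta .
\end{align*}
The last step uses~\eqref{eq:u} and $M=2-2\eta-y^+$. This contradiction completes Case 2 and the proof.
\end{proof}

The Euclidean length of a path is at most its $L_1$ length. Since $7x+y\le\sqrt{50}\sqrt{x^2+y^2}$ and $7x+y\le7(x+y)$, we obtain our main result.

\begin{theorem}\label{thm:upper}
The spanning ratio of the $\Theta_4$-graph is at most $5\sqrt2$ in the Euclidean metric and at most $7$ in the $L_1$ metric.
\end{theorem}

\section{A Lower Bound}

The construction of Barba~\etal~\cite{BBCRV} uses a pair of vertices that is almost axis-parallel. The form of Theorem~\ref{thm:main} suggests tilting the pair. We keep their spiral, and add a short staircase at its end so that the tilt lengthens every path.

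\begin{theorem}\label{thm:lower}
The worst-case spanning ratio of the $\Theta_4$-graph is at least $\sqrt{52-2\sqrt2}$ in the Euclidean metric. In the $L_1$ metric it is exactly $7$.
\end{theorem}
\begin{proof}
Fix $0<b<1/10$ and $0\le\gamma\le1$, and let $\varepsilon>0$ be sufficiently small in terms of $b$. For $1\le i\le13$, vertex $i$ lies at its base point plus $\varepsilon$ times its offset, as given in the table below. Vertex $\bar\imath$ is the image of vertex $i$ under the point reflection $p\mapsto(-1,-b)-p$. Let $t$ be vertex $1$ and let $s=(-1,-b)$ be its image.

\begin{center}
\begin{tabular}{r|cc|cccc|l}
$i$&base point&offset&ne&nw&sw&se&$\varphi(i)$\\\hline
1&$(0,0)$&$(0,0)$&12&8&$\overline{7}$&2&$7+\gamma b$\\
2&$(b,-b)$&$(0,1)$&12&1&$\overline{7}$&3&$7-b$\\
3&$(b,-1)$&$(16,18)$&12&2&$\overline{7}$&4&$6$\\
4&$(1,-1)$&$(-14,17)$&12&3&$\overline{7}$&$\overline{10}$&$5+b$\\
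5&$(1,1)$&$(-10,-3)$&6&11&4&13&$3+b$\\
6&$(1,1)$&$(-9,0)$&--&11&5&13&$3+b$\\
7&$(-1,1)$&$(1,-2)$&6&10&$\overline{3}$&5&$1+b$\\
8&$(0,2)$&$(-2,-6)$&--&--&9&11&$5+\gamma b$\\
9&$(-2,2)$&$(12,-10)$&8&--&$\overline{12}$&10&$3+\gamma b$\\
10&$(-2,1)$&$(13,-1)$&6&9&$\overline{12}$&$\overline{4}$&$2+\gamma b$\\
11&$(1,2)$&$(-11,-7)$&--&8&4&6&$4+\gamma b$\\
12&$(2,0)$&$(-15,1)$&--&13&4&--&$5+\gamma b$\\
13&$(2,1)$&$(-16,-4)$&--&5&4&12&$4+\gamma b$
\end{tabular}
\end{center}

These $26$ points are in general position. The table lists the neighbours of each vertex $i$, with a dash for an empty quadrant. They are found by comparing $x$, $y$, $\sigma$ and $\delta$ on the base points and breaking ties by the offsets. All other edges are images of the listed ones.

The table also gives a label $\varphi(i)$. Set $\varphi(\bar\imath)=7+\gamma b-\varphi(i)$, so that $\varphi(s)=0$ and an edge has the same label difference as its image. On the edge between $1$ and $2$, the labels differ by $(1+\gamma)b$. On every other listed edge, they differ by at most the $L_\infty$ distance between the base points.

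Take $\gamma=\sqrt2-1$. Then every edge has Euclidean length at least its label difference minus $O(\varepsilon)$. So every path from $s$ to $t$ has length at least $7+\gamma b-O(\varepsilon)$. For $b=\gamma/7$ and $\varepsilon\to0$, the ratio of this bound to $\sqrt{1+b^2}$ tends to $\sqrt{49+\gamma^2}=\sqrt{52-2\sqrt2}$.

With $\gamma=1$, the same argument shows that every path from $s$ to $t$ has $L_1$ length at least $7+b-O(\varepsilon)$. Letting $b\to0$ gives the ratio $7$, which matches Theorem~\ref{thm:upper}.
\end{proof}

The last paragraph also shows that the bound $7x+y$ of Theorem~\ref{thm:main} is best possible for every slope $0<y/x<1/10$.

\section{Conclusion}

We determined the spanning ratio of the $\Theta_4$-graph in the $L_1$ metric, and narrowed the range for the Euclidean ratio from $[7,17]$ to $[7.012,7.072]$. In our example, the remaining gap comes from one diagonal edge at an end of the path, which is shorter in the Euclidean metric than in $L_1$. Whether such an edge can be avoided is open.

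Our paths use edges in both directions and depend on the choice of extremal gates. The proof therefore does not improve the bound of $17$ for the directed $\Theta_4$-graph or for local routing~\cite{BCHS24}. Both are natural targets for further work.

\end{document}
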